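\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem*{conje}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbf{G}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\gn}{\operatorname{gn}}

\begin{document}

\title[Generation by two regular unipotent elements]
{Generation of finite simple groups of Lie type by two regular unipotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_1,C_2$ be conjugacy classes of regular unipotent elements in a finite simple
group of Lie type. We show that an element of $C_1$ and an element of $C_2$ generate
the group, unless it is $PSL_2(q)$ with $q$ even, or it is $PSL_2(9)$ and $C_1=C_2$.
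This settles both forms of a conjecture of Pellegrini and Zalesski. With the same
exceptions, a random pair in $C_1\times C_2$ generates with probability tending to $1$
as the order of the group grows.
\end{abstract}

\subjclass[2020]{20F05, 20D06, 20C33, 20P05}
\keywords{Groups of Lie type; regular unipotent element; generation; random generation}
\maketitle

\section{Introduction}

Every finite simple group has a generating pair, and it is natural to ask in which
conjugacy classes such a pair can be found. For a non-central element $g$ of a finite
quasisimple group $G$, write $\gn_G(g)$ for the least size of a generating set
consisting of conjugates of $g$. Guralnick and Saxl \cite{GS} gave upper bounds valid
for all $g$. For elements in large classes one expects $\gn_G(g)=2$. The largest
unipotent classes of a group of Lie type are the regular ones, and they are the subject
of this paper.

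Gow and Tamburini \cite{GT} showed that $SL_n(p)$, with $p$ prime and
$(n,p)\neq(4,2)$, is generated by a unipotent Jordan block and its transpose.
Generating pairs of conjugate regular unipotents in $PSL_3(q)$, $PSU_3(q)$ and
$PSp_4(q)$ occur in the work of Guralnick and Malle on Beauville structures
\cite[\S3]{GM2}. The general problem was taken up by Pellegrini and Zalesski
\cite{PZ}. Their main theorem says that three regular unipotents generate any finite
quasisimple group of Lie type. They obtained two generators for $SL_n(q)$ with
$n\geq3$, for several families of small rank and for a few individual groups, and they
proposed the following.

\begin{conje}[\cite{PZ}]
A finite quasisimple group $G$ of Lie type, other than $SL_2(q)$ with $q$ even, has a
generating pair of regular unipotents. If moreover $G/Z(G)\neq PSL_2(9)$, the two
generators can be taken conjugate.
\end{conje}

We prove this in a stronger form, in which both classes are prescribed.

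\begin{theo}\label{main}
Let $G$ be a finite quasisimple group of Lie type, and let $C_1,C_2$ be conjugacy
classes of regular unipotent elements of $G$, possibly equal. Then
$G=\langle u,v\rangle$ for some $u\in C_1$ and $v\in C_2$, with exactly the following
exceptions:
\begin{enumerate}[$(1)$]
\item $G=SL_2(q)$ with $q$ even;
\item $G/Z(G)=PSL_2(9)$ and $C_1=C_2$.
\end{enumerate}
\end{theo}

In the excluded groups three conjugates suffice, by \cite[Lemma 3.1]{GS}. So
$\gn_G(u)$ is now known in every case.

\begin{corol}
Let $u$ be a regular unipotent element of a finite quasisimple group $G$ of Lie type.
Then $\gn_G(u)=3$ if $G/Z(G)=PSL_2(q)$ with $q$ even or $q=9$, and $\gn_G(u)=2$
otherwise.
\end{corol}

Let $\Pr(C_1,C_2)$ be the proportion of generating pairs in $C_1\times C_2$. Our second
result is an analogue for regular unipotents of the random generation theorem of
Kantor--Lubotzky \cite{KaL} and Liebeck--Shalev \cite{LSh}.

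\begin{theo}\label{random}
Let $G$ range over the finite quasisimple groups of Lie type other than $SL_2(q)$ with
$q$ even. Then $\Pr(C_1,C_2)\to1$ as $|G|\to\infty$, uniformly in the regular unipotent
classes $C_1,C_2$.
\end{theo}

For groups of small rank we count the pairs lying in each maximal subgroup, as in
\cite{KaL,LSh}. For the other groups we force the product $uv$ into a torus with few
overgroups. This is a well-established method, see \cite{MSW,GM1}, and it is used for
several families in \cite{PZ}. The difficulty in unbounded rank is to control the
structure constants. We avoid computing them by asking only that the order of $uv$ be
divisible by a suitable prime. Proposition \ref{key} estimates the probability of this
event in all ranks and characteristics. We rely on the classification of finite simple
groups through published results on maximal subgroups. The proofs do not use the
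results of \cite{PZ} and need no new machine computation.

\subsubsection*{Notation}
Let $\GG$ be a simple simply connected algebraic group of rank $r$ in characteristic
$p$, and let $\sigma$ be a Steinberg endomorphism such that $\GG^\sigma$ is perfect. A
quasisimple group of Lie type is a quotient $G$ of $\GG^\sigma$ by a central subgroup.
The characteristic is part of the data, so we distinguish $PSL_2(4)$ from $PSL_2(5)$.
As in \cite{PZ}, we also admit the Tits group ${}^2F_4(2)'$. Put $S=G/Z(G)$ and let
$\hS=\GG_{\rm ad}^\sigma$ be the group of inner-diagonal automorphisms of $S$; for the
Tits group put $\hS=S$. The parameter $q$ has its usual meaning, except that Suzuki and
Ree groups are defined over the field with $Q=q^2$ elements. We write $PSL^+=PSL$ and
$PSL^-=PSU$. The least degree of a non-trivial irreducible complex character of $S$ is
denoted by $d(S)$.

The centre of $G$ is a $p'$-group contained in the Frattini subgroup. Hence the
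unipotent classes of $G$ map bijectively onto those of $S$, and $\Pr(C_1,C_2)$ is the
same in both groups. From now on $C_1,C_2$ are regular unipotent classes of $S$.

\section{Preliminaries}

We begin with standard facts. See \cite[\S5.1]{Car} for (1), \cite{LSe} for (2) and
(3), and \cite[Theorem 9.16]{DL} for (4).

\begin{lemma}\label{facts}
Let $S\neq{}^2F_4(2)'$ and let $u\in S$ be regular unipotent.
\begin{enumerate}[$(1)$]
\item The element $u$ lies in exactly one conjugate of each parabolic subgroup. The
proportion of regular unipotents in $\hS$ is $q^{-r}$.
\item The group $C_{\hS}(u)=C_S(u)$ has order $c=\kappa q^r$. Here $\kappa=1$ if $p$ is
good for $\GG$, $\kappa=4$ if $p=2$ and $\GG$ has type $F_4$, $E_7$ or $E_8$, and
$\kappa=p$ otherwise.
\item If $S=P\Omega_n^\pm(q)$ with $n\geq8$ even, the Jordan blocks of $u$ on the
natural module have sizes $n-1,1$ for $q$ odd and $n-2,2$ for $q$ even. In the linear,
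unitary and symplectic groups, and in $\Omega_n(q)$ with $nq$ odd, $u$ has a single
Jordan block.
\item Every Deligne--Lusztig character $R_{\TT}(\theta)$ takes the value $1$ on regular
unipotent elements.
\end{enumerate}
\end{lemma}

In the Tits group the regular unipotents have order $16$ and centralizer of order
$c=16$, see \cite{At}.

Let $M$ be a maximal subgroup of $S$. Denote by $\rho(M)$ the proportion of elements of
$M$ that are regular unipotent in $S$, and by $\nu(M)$ the largest number of
$\hS$-conjugates of $M$ containing one regular unipotent. Set
$$\omega(M)=\frac{\nu(M)^2}{|S:M|}.$$
These numbers are unchanged by automorphisms of $S$. Unless stated otherwise, a
\emph{class of subgroups} means an $\hS$-class, and sums over $M$ run over
representatives of the classes of maximal subgroups. For a prime $\ell$, let $\pi_\ell$
be the proportion of pairs $(u,v)\in C_1\times C_2$ such that $\ell$ divides $|uv|$.

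\begin{lemma}\label{count}
We have $\nu(M)\leq c\rho(M)\leq c$, and $\nu(M)=1$ if $M$ is parabolic. Moreover,
\begin{align}
\Pr(C_1,C_2)&\geq 1-\sum_M\omega(M),\label{all}\\
\Pr(C_1,C_2)&\geq \pi_\ell-\sum_{M:\ \ell\mid|M|}\omega(M).\label{some}
\end{align}
\end{lemma}

\begin{proof}
By double counting, the number of $\hS$-conjugates of $M$ containing a regular
unipotent $u$ is $c\,|u^{\hS}\cap M|/|N_{\hS}(M)|\leq c\rho(M)$. For parabolic
subgroups use Lemma \ref{facts}(1).

Fix $u\in C_1$, and let $M_1$ be one of the at most $\nu(M)$ conjugates of $M$
containing $u$. The ratio $|C_2\cap M_1|/|C_2|$ equals the proportion of $S$-conjugates
of $M_1$ containing a given element of $C_2$, so it is at most $\nu(M)/|S:M|$. Thus the
proportion of pairs lying in a common $\hS$-conjugate of $M$ is at most $\omega(M)$.
Both inequalities follow.
\end{proof}

For a few large subgroups we need better bounds on $\nu$.

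\begin{lemma}\label{forms}
\begin{enumerate}[$(1)$]
\item If $S=Sp_n(q)$ with $q$ even and $M=O_n^\pm(q)$, then $\nu(M)\leq q$.
\item Let $S=P\Omega_n^\pm(q)$ with $n\geq8$ even. If $M$ is the stabilizer of a
non-singular point, then $\nu(M)\leq q$. If $M$ is the stabilizer of a non-degenerate
$2$-space, then $\nu(M)=0$ for $q$ odd and $\nu(M)\leq q(q+1)$ for $q$ even.
\item If $S=PSL_n(q_0^2)$ and $M=N_S(PSU_n(q_0))$, then $\nu(M)<2q_0^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be regular unipotent. We use Lemma \ref{facts}(3) throughout.

(1) Two $u$-invariant quadratic forms with the same polarization differ by the square
of a $u$-invariant linear form. There are $q$ such linear forms.

(2) The element $u$ fixes $q+1$ points, and at least one of them is singular. An
invariant non-degenerate $2$-space $W$ is a direct summand of the natural module.
Hence $q$ is even and $W=\langle w,(u-1)w\rangle$ for some
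$w\in\ker(u-1)^2\setminus\ker(u-1)$. There are $(q^4-q^2)/(q^2-q)=q(q+1)$ subspaces of
this form.

(3) The $u$-invariant sesquilinear forms make up a space of dimension $n$ over
$\FF_{q_0^2}$, so the Hermitian ones make up a space of dimension $n$ over $\FF_{q_0}$.
Thus $\nu(M)\leq(q_0^n-1)/(q_0-1)$.
\end{proof}

We now estimate $\pi_\ell$, leaving aside the Tits group. The basic properties of
Deligne--Lusztig characters that we use are in \cite[Chapter 7]{Car}. For good $p$ the
next lemma says that non-trivial unipotent characters vanish on regular unipotents,
which goes back to Green, Lehrer and Lusztig \cite{GLL}.

\begin{lemma}\label{bessel}
If $u$ is regular unipotent, then $\sum_\chi|\chi(u)|^2\leq c-q^r$, where $\chi$ runs
over the non-trivial unipotent characters of $\GG^\sigma$.
\end{lemma}

\begin{proof}
The unipotent characters of $\GG^\sigma$ are the pull-backs of those of $\hS$
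\cite[Proposition 7.10]{DL}, so we work in $\hS$. Put
$\psi=\sum\overline{\chi(u)}\chi$, summed over the non-unipotent $\chi\in\Irr(\hS)$. If
$\theta\neq1$, then $R_\TT(\theta)$ has no unipotent constituent, and so
$\langle R_\TT(\theta),\psi\rangle=R_\TT(\theta)(u)=1$. Characters $R_\TT(\theta)$
attached to non-conjugate pairs are orthogonal, and
$\langle R_\TT(\theta),R_\TT(\theta)\rangle$ is the order of the stabilizer of $\theta$
in $W(\TT)=N_{\hS}(\TT)/\TT^\sigma$. Bessel's inequality gives
$$\langle\psi,\psi\rangle\geq\sum_{\TT}\frac{|\TT^\sigma|-1}{|W(\TT)|}
=\frac1{|W|}\sum_{w\in W}\bigl(|\TT_w^\sigma|-1\bigr)=q^r-1,$$
where $\TT$ runs over the classes of $\sigma$-stable maximal tori and $W$ is the Weyl
group. For the last equality write $|\TT_w^\sigma|=\det(q-w\phi)$, with $\phi$ of
finite order, and recall that $W$ has no non-zero invariants in the positive exterior
powers of its reflection representation. The lemma follows, since
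$\sum_{\chi\in\Irr(\hS)}|\chi(u)|^2=c$.
\end{proof}

The class function $\Psi$ in the next proof is of the kind used in the Brauer--Suzuki
theory of exceptional characters.

\begin{propo}\label{key}
Let $G=\GG^\sigma$ and let $\ell\neq p$ be a prime. Suppose that a Sylow
$\ell$-subgroup $P$ of $G$ is cyclic and non-trivial, and that all its non-identity
elements are regular semisimple. Put $T=C_G(P)$, $e=|N_G(P):T|$ and $D=|G:T|_{p'}$.
Then
$$\pi_\ell=\frac1e\Bigl(1-\frac1{|P|}\Bigr)(1+\eta),\qquad\text{where}\quad
|\eta|\leq\frac{c-q^r}{d(S)}+\frac1D.$$
\end{propo}

\begin{proof}
The hypothesis implies that $\ell\nmid|Z(G)|$, so we may compute $\pi_\ell$ in $G$.
Centralizers of semisimple elements of $\GG$ are connected. Hence $\TT=C_\GG(P)$ is a
maximal torus, and it is the centralizer of each non-identity element of $P$. Put
$N=N_G(P)=N_G(\TT)$. Then $N/T$ is an $\ell'$-group acting faithfully on the cyclic
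group $P$, so it acts semiregularly on $\Irr(P)\setminus\{1\}$.

Regard $\theta\in\Irr(P)$ as a character of $T$ that is trivial on the
$\ell'$-elements, and put $R_\theta=R_\TT(\theta)$. Up to sign, the $R_\theta$ with
$\theta\neq1$ are $(|P|-1)/e$ distinct irreducible characters of degree $D$. Also
$\langle R_1,R_1\rangle=e$ and $\langle R_1,1_G\rangle=1$. Consider
$$\Psi=\frac1{e|P|}\sum_{\theta\in\Irr(P)}(R_1-R_\theta).$$
If $\ell\nmid|g|$, the character formula \cite[Theorem 7.2.8]{Car} gives
$R_\theta(g)=R_1(g)$, whence $\Psi(g)=0$. If $\ell$ divides $|g|$, then $g$ is
conjugate to a regular element $t\in T$, and $R_\theta(t)=\sum_{y\in N/T}\theta(t^y)$.
Thus $R_1(t)=e$ and $\sum_\theta R_\theta(t)=0$, whence $\Psi(g)=1$. Therefore
$\pi_\ell$ is the mean value of $\Psi(uv)$ on $C_1\times C_2$.

Write $R_1=\sum m_\chi\chi$. We claim that $|m_\chi|\leq1$. The principal $\ell$-block
of $G$ has $e+(|P|-1)/e$ irreducible characters \cite{Da}. Each of them has non-zero
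sum over the $\ell'$-elements of $G$ \cite[Corollary 3.25]{Na}, so each non-trivial one
has non-zero inner product with $\Psi$. It follows that $R_1$ has at least $e$ distinct
constituents. As $\langle R_1,R_1\rangle=e$, the claim holds.

For $\chi\in\Irr(G)$, the mean value of $\chi(uv)$ on $C_1\times C_2$ is
$\chi(C_1)\chi(C_2)/\chi(1)$. By Lemma \ref{facts}(4), the mean value of $R_\theta(uv)$
is therefore $1/R_\theta(1)=1/R_1(1)=\pm1/D$ for all $\theta\neq1$. So the stated
formula holds with
$$\eta=\sum_{\chi\neq1}m_\chi\frac{\chi(C_1)\chi(C_2)}{\chi(1)}-\frac1{R_1(1)}.$$
The characters with $m_\chi\neq0$ are unipotent, and in particular trivial on $Z(G)$.
The bound on $\eta$ now follows from the Cauchy--Schwarz inequality and Lemma
\ref{bessel}.
\end{proof}

\section{Groups $PSL_2(q)$ and other small cases}\label{smallsec}

\begin{lemma}\label{L2}
Theorems {\rm\ref{main}} and {\rm\ref{random}} hold for $S=PSL_2(q)$.
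\end{lemma}

\begin{proof}
For $q$ even the regular unipotents are involutions, and $S$ is not dihedral.

Let $q\neq9$ be odd. After applying a diagonal automorphism, we may assume that $C_1$
contains the image of $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
The Sylow $p$-subgroup $U$ containing $u$ centralizes $u$ and permutes the other $q$
Sylow $p$-subgroups regularly. So a proportion $q/(q+1)$ of the elements of $C_2$ are
$U$-conjugate to some $v_t=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$,
and $t$ is uniformly distributed over a coset of the squares in $\FF_q^\times$. By
Dickson's theorem \cite[Theorem 2.8.4]{Go}, $\langle u,v_t\rangle=SL_2(q)$ whenever
$\FF_p(t)=\FF_q$. This condition is automatic if $q=p$. Otherwise $q\geq25$, and fewer
than $\frac32\sqrt q$ non-zero elements lie in proper subfields. Hence
$$\Pr(C_1,C_2)\geq\frac q{q+1}\Bigl(1-\frac{3\sqrt q}{q-1}\Bigr),$$
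which is positive for $q\geq25$ and tends to $1$.

Finally, $PSL_2(9)\cong A_6$ has two classes of elements of order $3$, interchanged by
an automorphism. Two $3$-cycles either commute or have a common fixed point, so there
is no generating pair if $C_1=C_2$. On the other hand,
$\langle(1,2,3),(1,4,5)(2,3,6)\rangle$ contains $(4,3,6)$ and $(5,6,2)$, and so equals
$A_6$.
\end{proof}

\begin{lemma}\label{eight}
Theorem {\rm\ref{main}} holds for the groups in Table {\rm\ref{T1}}.
\end{lemma}

\begin{table}[ht]
\small
$$\begin{array}{l|c|l|l|c}
S&c&\text{parabolic indices}&(M;\ |S:M|;\ \text{bound for }\nu(M))&\sum\omega<\\\hline
PSL_4(2)&8&15,15,35&(A_7;8;2),\ (S_6;28;2),&0.88\\
&&&(\Gamma L_2(4);56;2)&\\\hline
PSU_3(5)&25&126&(A_7;50;5),\ (M_{10};175;5)&0.66\\\hline
PSU_4(2)&8&27,45&(S_6;36;2),\ (3^3{:}S_4;40;2)&0.28\\\hline
Sp_6(2)&16&63,135,315&(O_6^-(2);28;2),\ (O_6^+(2);36;2),&0.42\\
&&&(G_2(2);120;4)&\\\hline
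\Omega_8^+(2)&32&135,135,135,1575&(Sp_6(2);120;2)^*,&0.57\\
&&&((3\times PSU_4(2)){:}2;1120;6)^*,&\\
&&&(3^4{:}2^3.S_4;11200;32),&\\
&&&((A_5\times A_5){:}2^2;12096;32)^*&\\\hline
G_2(3)&27&364,364&(PSL_2(8){:}3;2808;27)&0.27\\\hline
G_2(4)&32&1365,1365&(J_2;416;4),\ (SU_3(4){:}2;2016;16),&0.35\\
&&&(SL_3(4){:}2;2080;16),&\\
&&&(G_2(2);20800;32)&\\\hline
{}^2F_4(2)'&16&\multicolumn{2}{l|}{\text{see the proof}}&0.73
\end{array}$$
\caption{Eight small groups. An asterisk marks three classes.}\label{T1}
\end{table}

\begin{proof}
We apply \eqref{all}, taking the maximal subgroups from \cite{At}. The maximal
subgroups omitted from the table contain no regular unipotent: they either have no
element of the required order, or stabilize a non-degenerate point of a unitary space.

For $O_6^\pm(2)$ and for the first two entries under $\Omega_8^+(2)$, the bound for
$\nu$ comes from Lemma \ref{forms} and triality. In all other cases we use
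$\nu\leq c\rho$, and bound $\rho$ either by $1$ or by the proportion of elements of the
required order. This proportion is at most $1/4$ for the listed subgroups of $PSL_4(2)$
and $PSU_4(2)$ (order $4$), and for $G_2(2)$ (order $8$). It is $1/5$ for the subgroups
of $PSU_3(5)$ (order $5$). It is $1/8$ for $J_2$ and at most $1/2$ for
$SL_3^\pm(4){:}2$ (order $8$).

The Tits group has eight classes of maximal subgroups, of indices $1600$, $1600$,
$1755$, $2304$, $2925$, $12480$, $12480$ and $14976$. Here the bound $\nu\leq16$
suffices.
\end{proof}

\begin{lemma}\label{Sp4}
Theorem {\rm\ref{main}} holds for $S=Sp_4(q)$ with $q\geq4$ even.
\end{lemma}

\begin{proof}
The maximal subgroups are listed in \cite[Table 8.14]{BHR}. The two parabolic classes
contribute at most $2/85$ to the sum in \eqref{all}. The subgroups $O_4^\pm(q)$ have
index $q^2(q^2\pm1)/2$. By Lemma \ref{forms}, they and their images under a graph
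automorphism contribute at most $4/(q^2-1)+4/(q^2+1)<0.51$.

There remain at most $\log_2q$ classes of subgroups $Sp_4(q_0)$ and ${}^2B_2(q)$. An
element of one of these is regular unipotent in $S$ exactly when it is regular
unipotent in the subgroup, so $\rho=q_0^{-2}$ and $\rho=q^{-1}$ respectively. The
indices exceed $(q/q_0)^{10}$ and $q^5$, so $\omega\leq4q^{-3}$ in both cases. These
classes contribute at most $1/8$, and the total is less than $1$.
\end{proof}

\section{Generation of classical groups}\label{classec}

In this section $S$ is one of $PSL_n^\pm(q)$ with $n\geq3$, $PSp_n(q)$ with $n\geq4$,
$\Omega_n(q)$ with $n\geq7$ and $nq$ odd, or $P\Omega_n^\pm(q)$ with $n\geq8$ even. We
assume that $S$ was not treated in Section \ref{smallsec}. Let $V$ be the natural
module. It has dimension $n$ over $\FF_{q^\delta}$, where $\delta=2$ for unitary groups
and $\delta=1$ otherwise. Put $m=\lfloor n/2\rfloor$, and define $k$ as follows:
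$$\begin{array}{c|ccccc}
S&PSL_n^\pm,\ n\text{ odd}&PSL_n^\pm,\ n\text{ even}&PSp_n,\ P\Omega_n^-&\Omega_n&
P\Omega_n^+\\\hline
k&n&n-1&n&n-1&n-2
\end{array}$$
Note that $k\geq3$ and $2k>n$. Write $q^{\delta k}=p^E$, and let $\ell$ be the
\emph{largest} prime modulo which $p$ has order $E$. By Zsigmondy's theorem such a
prime exists unless $p^E=2^6$. Under our assumptions this happens only for $PSL_3(4)$
and $PSL_4(4)$, and there we put $\ell=7$. In all cases $q$ has order $\delta k$ modulo
$\ell$, so $\ell\equiv1\pmod k$. In the linear and unitary cases $k$ is odd, and hence
$\ell\geq2k+1>n+1$.

\begin{lemma}\label{pi}
If $S=PSL_3(2)$, then $\pi_\ell>0$. For the other linear and unitary groups
$\pi_\ell>3/(4n)$. For the symplectic and orthogonal groups
$\pi_\ell\geq0.49/(k+1)$.
\end{lemma}

\begin{proof}
By the order formulas, a Sylow $\ell$-subgroup $P$ of $\GG^\sigma$ lies in a cyclic
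torus acting irreducibly on a $k$-dimensional subspace of $V$. Each non-identity
element of $P$ has $k$ distinct eigenvalues different from $1$, and a fixed space of
dimension $n-k$. No root is trivial on such an element, so it is regular. A power of it
is determined by the corresponding power of one non-trivial eigenvalue, and so
$e\leq k$. Proposition \ref{key} gives $\pi_\ell\geq(1-1/\ell)(1+\eta)/k$.

For linear and unitary groups $c=q^r$, so $|\eta|\leq1/D$. We have $D=3$ for $PSL_3(2)$
and $D\geq16$ otherwise. In the latter case
$\pi_\ell\geq\frac{2}{2n+1}\cdot\frac{15}{16}>\frac3{4n}$.

For the other groups $r=m$, and it suffices to show that $|\eta|\leq0.51$. If $q$ is
odd, then $|\eta|\leq1/D\leq1/64$. If $q$ is even, then $c-q^r=q^m$ and $D>100$. By
\cite{TZ},
$$d(Sp_{2m}(q))\geq\frac{(q^m-1)(q^m-q)}{2(q+1)},\qquad
d(\Omega^\pm_{2m}(q))\geq\frac{q^m(q^{m-1}-q)}{q^2-1}$$
for the groups under consideration. Since $Sp_4(q)$, $Sp_6(2)$ and $\Omega_8^+(2)$ have
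been excluded, we get $d(S)\geq2q^m$.
\end{proof}

Let $\cM$ be the set of maximal subgroups of $S$ that have order divisible by $\ell$
and contain a regular unipotent. By Aschbacher's theorem, a maximal subgroup either
lies in one of the geometric families $\mathcal C_1,\ldots,\mathcal C_8$, or lies in
the family $\mathcal S$ of almost simple irreducible subgroups. We follow
\cite[Chapter 4]{KL} for the definitions, orders and conjugacy of geometric subgroups.

\begin{lemma}\label{geom}
A geometric subgroup $M\in\cM$ is one of the following:
\begin{enumerate}[\rm(a)]
\item the stabilizer of a point or hyperplane in $PSL_n(q)$, with $n$ even;
\item the normalizer of $PSU_n(q_0)$ in $PSL_n(q_0^2)$, with $q_0\geq3$ if $n\leq4$;
\item $PSL_n(2)$ in $PSL_n(4)$, with $n=3,4$;
\item $O_n^-(q)$ in $Sp_n(q)$, with $q$ even;
\item the stabilizer of a non-singular point in $P\Omega_n^+(q)$;
\item the stabilizer of a $2$-space of minus type in $\Omega_n^+(q)$, with $q$ even;
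\item an extension field subgroup of degree $p$, of one of these types:
$GL^\pm_{n/p}(q^p)$ in $PSL_n^\pm(q)$ with $n$ odd; $Sp_{n/p}(q^p)$ in $PSp_n(q)$;
$O^-_{n/p}(q^p)$ in $P\Omega_n^-(q)$; $GU_m(q)$ in $\Omega_n^\pm(q)$ with $q$ even.
\end{enumerate}
In case {\rm(g)} we have $\rho(M)\leq1-1/p$.
\end{lemma}

\begin{proof}
Let $u\in M$ be regular unipotent and let $x\in M$ have order $\ell$. We lift them to
linear maps of $V$ of the same orders.

$\mathcal C_1$. We have $V=V_1\oplus V_0$, where $x$ is irreducible on the $k$-space
$V_1$ and trivial on $V_0$. The $x$-invariant subspaces are $W$ and $V_1\oplus W$ with
$W\leq V_0$. For linear groups this gives (a). For unitary groups and orthogonal groups
of odd dimension, $M$ would preserve the decomposition, whereas $u$ is indecomposable.
For $P\Omega_n^+(q)$ the space $V_0$ is of minus type, and Lemma \ref{forms}(2) leaves
(e) and (f). In the other cases $V_0=0$.

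$\mathcal C_2$. Here $M$ permutes $t$ summands of dimension $n/t<k$, so $\ell\leq t$.
As $\ell\equiv1\pmod k$ and $2k>n$, this forces $t=n$ and $\ell=k+1$. Thus $S$ is
$\Omega_n(q)$ or $P\Omega_n^+(q)$, $q$ is odd, and $M$ has type $O_1(q)\wr S_n$. Then
$u$ is conjugate to a permutation matrix, so the sizes of its Jordan blocks are powers
of $p$. But its largest block has size $k+1=\ell$, a contradiction.

$\mathcal C_3$. Let the field extension have prime degree $b$. If $u$ were linear over
the larger field, each Jordan block size would occur with multiplicity divisible by
$b$. This is not so. Hence $b=p$ and $\rho(M)\leq1-1/p$. Now $\ell$ divides
$|GL_{n/p}(q^{\delta p})|$, so $k$ divides $pi$ for some $i\leq n/p$. Then $k=pi$, and
$p$ divides $\gcd(n,k)$. This leaves the types in (g), together with type $O_m^+(q^2)$
in $\Omega_n^+(q)$, whose order is prime to $\ell$.

$\mathcal C_4$ and $\mathcal C_7$. The tensor factors have dimension less than $k$, and
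there are fewer than $\ell$ of them. So $\ell\nmid|M|$.

$\mathcal C_5$. Here $M\leq PGL_n(q_1)$, where $q_1^b=q^\delta$ and $b\geq2$. If
$p^E\neq2^6$, then $q_1$ has order $bk>n$ modulo $\ell$, and $\ell\nmid|M|$. If
$p^E=2^6$, we get (c).

$\mathcal C_6$. Here $n=b^j$ for a prime $b\neq p$, and $M\leq b^{2j}.Sp_{2j}(b)$. So
$\ell\leq n+1$, which excludes the linear and unitary groups. Thus $b=2$, and
$M/O_2(M)$ embeds in $O_{2j}^-(2)$ if $S=PSp_n(q)$ and in $O_{2j}^+(2)$ if
$S=P\Omega_n^+(q)$. Elements of odd prime power order in these groups have order at
most $2^j+1$ and $2^j-1$ respectively, that is, at most $k+1$. Both $\ell$ and $|u|$
are odd and at least $k$, and $k$ is even. So $|u|=k+1=\ell$, which is impossible.

$\mathcal C_8$. The symplectic and orthogonal subgroups of $PSL_n(q)$ have order prime
to $\ell$, because $k$ is odd and $2k>n$. The same holds for $O_n^+(q)<Sp_n(q)$, and
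for $PSU_n(2)<PSL_n(4)$ with $n\leq4$. This leaves (b) and (d).
\end{proof}

Let $\gamma$ be the sum of $\omega(M)$ over the classes of geometric subgroups in
$\cM$, including their images under triality when $S=P\Omega_8^+(q)$. Let $\tau$ be the
sum over the remaining classes in $\cM$.

\begin{lemma}\label{gamma}
\begin{enumerate}[$(1)$]
\item If $n=3$, then $\gamma\leq1/4$. Moreover $\gamma=0$ for $PSL_3(2)$ and
$PSU_3(3)$.
\item If $S=PSL_n^\pm(q)$ with $n\geq4$, then $\gamma<1/(4n)$.
\item If $S$ is symplectic or orthogonal, then $\gamma<0.2/(k+1)$, except that
$\gamma<0.053$ for $S=Sp_8(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For cases (a)--(f) of Lemma \ref{geom}, the order formulas and Lemmas \ref{count} and
\ref{forms} give the following data. In (c) we use $\rho(M)=2^{1-n}$.
$$\begin{array}{c|c|c|c}
&\text{classes}&\nu(M)\leq&|S:M|\geq\\\hline
\rm(a)&2&1&(q^n-1)/(q-1)\\
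\rm(b)&1&2q_0^{n-1}&0.9\,q_0^{n^2-1}/n\\
\rm(c)&1&2^{n-1}&120\ (n=3),\quad48960\ (n=4)\\
\rm(d)&1&q&q^m(q^m-1)/2\\
\rm(e)&1&q&q^{m-1}(q^m-1)/\gcd(2,q-1)\\
\rm(f)&1&q(q+1)&q^{2m-2}(q^m-1)(q^{m-1}-1)/(2q+2)
\end{array}$$
For $P\Omega_8^+(q)$ we count (e) and (f) three times each. This accounts for all their
images under triality, among which are the subgroups in (g).

For the other groups, (g) gives at most one class, or at most two if
$S=\Omega_n^+(q)$, and $\nu(M)\leq(1-1/p)c$. If $S=PSL_3^\pm(q)$, then $p=3$ and
$|S:M|=q^3(q^2-1)(q\mp1)/3$, so
\begin{equation}\label{g3}
\omega(M)\leq\frac{4q}{3(q^2-1)(q\mp1)}.
\end{equation}
If $n>3$, the order formulas give
$$|S:M|>\begin{cases}
q^{n^2(1-1/p)}/(2p)&\text{for type }GL^\pm_{n/p}(q^p),\\
q^{2m^2(1-1/p)}/(2p)&\text{for types }Sp_{n/p}(q^p)\text{ and }O^-_{n/p}(q^p),\\
q^{m^2-m}/5&\text{for type }GU_m(q).
\end{cases}$$
In the first line $p\geq3$ and $n\geq5$. In the second $p\mid m$ and $m\geq3$. In the
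third $m\geq5$. In each case it follows that
\begin{equation}\label{g}
\omega(M)<5q^{-n}.
\end{equation}

(1) Nothing in Lemma \ref{geom} applies to $PSL_3(2)$. For $q=3$ only (g) applies. The
subgroup $7{:}3$ of $PSU_3(3)$ is not maximal, and for $PSL_3(3)$ the bound \eqref{g3}
is $1/4$. For $PSL_3(4)$ only (c) applies, and $\gamma\leq2/15$. In all other cases (b)
contributes at most $1/6$, and (g) at most $0.02$.

(2) As $S\neq PSL_4(2)$, case (a) contributes at most $1/(5n)$. Each of (b), (c) and
(g) contributes less than $1/(100n)$; for (g) use \eqref{g} and the fact that $p$
divides the odd number $n$.

(3) For $PSp_4(q)$ and $\Omega_n(q)$ with $q$ odd, $\gamma=0$. For the other groups,
each of the above bounds for $\omega$, multiplied by $k+1$, decreases with $n$ and with
$q$. The largest resulting bounds for $\gamma$ are
\begin{gather*}
Sp_8(2):\ \tfrac4{120}+\tfrac5{256},\qquad
Sp_{10}(2):\ \tfrac4{496}+\tfrac5{1024},\qquad
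\Omega_8^-(2):\ \tfrac5{256},\\
P\Omega_8^+(3):\ \tfrac{27}{1080},\qquad
\Omega_{10}^+(2):\ \tfrac4{496}+\tfrac{36}{19840}+\tfrac{10}{1024}.
\end{gather*}
The first is less than $0.053$, and the others are less than $0.18/(k+1)$.
\end{proof}

\begin{lemma}\label{tau}
\begin{enumerate}[$(1)$]
\item If $n=3$, then $\tau=0$, except that $\tau\leq1/4$ for $PSU_3(3)$.
\item If $S=PSL_n^\pm(q)$ with $n\geq4$, then $\tau<1/(3n)$.
\item If $S$ is symplectic or orthogonal, then $\tau<0.27/(k+1)$. For $S=Sp_8(2)$ we
have $\tau<10^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $n\geq13$. It suffices to show that $\tau<1/(4n)$. By Liebeck
\cite[Theorem 4.1]{Li}, a maximal subgroup in $\mathcal S$ has order at most
$B=\max\{q^{3\delta n},(n+2)!\}$. By H\"as\"a \cite[Theorem 1.1]{Ha}, the number of
conjugacy classes of maximal subgroups of $S$ is less than
$2n^{5.2}+n\log_2\log_2q^\delta\leq q^\delta n^{5.2}$. Hence
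$\tau\leq q^\delta n^{5.2}c^2B/|S|$. For linear and unitary groups $c^2=q^{2n-2}$ and
$|S|>q^{n^2-2}/2$. For the other groups $c^2\leq4q^n$ and $|S|>q^{n(n-1)/2}/8$. So,
respectively,
$$n\tau\leq2n^{6.2}q^{2n+2-n^2}B\qquad\text{and}\qquad
n\tau\leq32n^{6.2}q^{n+1-n(n-1)/2}B.$$
Both bounds decrease with $n$ and with $q$. The first is less than $2^{-30}$ at
$(n,q)=(13,2)$. The second is less than $0.001$ at $(13,3)$ and less than $0.12$ at
$(14,2)$. This proves the claim.

Now let $n\leq12$, and let $M\in\cM$ contribute to $\tau$. We use the complete lists of
maximal subgroups in \cite[Chapter 8]{BHR}. The outcome can be compared with
\cite[\S2]{GM1}, which is based on \cite{GPPS}.

Suppose that the socle of $M$ is of Lie type in characteristic $p$. As $\ell$ divides
$|M|$, either $M=G_2(q)$ in $Sp_6(q)$ ($q$ even) or $\Omega_7(q)$ ($q$ odd), or
$M=PSU_3(q).3$ in $P\Omega_8^+(q)$ with $q\equiv2\pmod3$. In the last case $V$ is the
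adjoint module, on which unipotent elements have Jordan blocks of size at most $5$. So
this subgroup is not in $\cM$. The group $G_2(q)$ gives one class, of index
$q^3(q^4-1)/\gcd(2,q-1)$. It has $q^{12}$ unipotent elements and $q\geq3$, so
$\rho(M)<1.13q^{-2}$. Hence $\omega(M)<6q^{-5}$.

For the other subgroups in $\mathcal S$, the tables show that all prime divisors of
$|M|$ are at most $23$, and that $p\leq13$ whenever $p$ divides $|M|$. Thus
$\ell\leq23$ and $p\leq13$. Since $E$ divides $\ell-1$ and $\ell$ was chosen largest,
factorizing the cyclotomic values $\Phi_E(p)$ shows that $q^{\delta k}$ is one of
$$2^3,\ 3^3,\ 7^3,\ 11^3,\ 2^4,\ 3^4,\ 5^4,\ 7^4,\ 13^4,\ 3^5,\ 2^6,\ 3^6,\ 5^6,\ 2^8,\
2^{10},\ 2^{12},\ 2^{18}.$$
For these values, the subgroups of order divisible by $\ell$ are those in Table
\ref{T2} and those in the following list. The latter have no element of the order $|u|$
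of a regular unipotent, and so do not lie in $\cM$.
\begin{itemize}
\item $|u|=8$: $PSL_2(11)<PSU_5(2)$.
\item $|u|=9$: $M_{11}<PSL_5(3)$; $M_{12}<PSL_6(3)$; $A_7$ and $PSL_3(4)$ in
$PSU_4(3)$; $PSL_2(13)<PSp_6(3)$.
\item $|u|=16$: $J_3<PSU_9(2)$; subgroups of $Sp_{12}(2)$ and $\Omega_{12}^-(2)$ with
socle $A_{13}$, $A_{14}$, $PSL_2(13)$, $PSL_2(25)$ or $PSL_3(3)$.
\item $|u|=25$: subgroups of $PSp_6(5)$, $\Omega_7(5)$ and $P\Omega_8^+(5)$ with socle
$J_2$, $PSU_3(3)$, $Sp_6(2)$, $\Omega_8^+(2)$, $A_{10}$ or ${}^2B_2(8)$.
\end{itemize}

\begin{table}[ht]
$$\begin{array}{l|l|r|c}
S&M&|S:M|&\nu(M)\leq\\\hline
PSU_3(3)&PSL_2(7)&36&3\\
PSU_4(5)&A_7&5850000&125\\
PSU_6(2)&M_{22}&20736&32\\
PSp_4(7)&A_7&54880&49\\
Sp_8(2)&PSL_2(17)&19353600&32\\
\Omega_7(3)&Sp_6(2)&3159&3\\
\Omega_7(3)&S_9&12636&3\\
P\Omega_8^+(3)&\Omega_8^+(2)&28431&27\\
\Omega_{10}^-(2)&A_{12}&104448&8
\end{array}$$
\caption{The remaining subgroups in $\mathcal S$. Each row is one class.}\label{T2}
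\end{table}

In rows two to five of Table \ref{T2} we used $\nu\leq c$. In the other rows we used
$\nu\leq c\rho$ and the following proportions. Elements of order $3$ form $1/3$ of
$PSL_2(7)$. Elements of order $9$ form $1/9$ of $Sp_6(2)$ and of $S_9$, and at most
$1/3$ of $\Omega_8^+(2)$. Elements of order $8$ form $1/8$ of $A_{12}$. All assertions
now follow by adding the values of $\omega$.
\end{proof}

\begin{propo}\label{classical}
Theorem {\rm\ref{main}} holds for the groups considered in this section.
\end{propo}

\begin{proof}
By \eqref{some} it suffices to show that $\gamma+\tau<\pi_\ell$. We compare Lemmas
\ref{gamma} and \ref{tau} with Lemma \ref{pi}. For $PSL_3(2)$ we have $\gamma+\tau=0$.
For the other linear and unitary groups $\gamma+\tau\leq3/(4n)$. For $Sp_8(2)$ we have
$\gamma+\tau<0.054<0.49/9$. In the remaining cases $\gamma+\tau<0.47/(k+1)$.
\end{proof}

\section{Generation of exceptional groups}

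\begin{lemma}\label{exsmall}
Theorem {\rm\ref{main}} holds for ${}^2B_2(Q)$ and ${}^2F_4(Q)$ with $Q\geq8$, for
${}^2G_2(Q)$ with $Q\geq27$, for ${}^3D_4(q)$, and for $G_2(q)$ with $q\geq5$.
\end{lemma}

\begin{proof}
We apply \eqref{all}. The maximal subgroups are listed in \cite{Ma} for ${}^2F_4(Q)$,
and in \cite[Chapter 8]{BHR} for the other groups. In every case the parabolic
subgroups contribute less than $1/30$.

Let $S={}^2B_2(Q)$, so that $c=2Q$ and regular unipotents have order $4$. The subgroup
$D_{2(Q-1)}$ has no such element. The two subgroups $(Q\pm\sqrt{2Q}+1){:}4$ have
$\rho=1/2$, and together contribute at most $8(Q+1)/((Q^2+1)(Q-1))<1/6$. A subfield
subgroup ${}^2B_2(Q_0)$ has $\rho=1/Q_0$ and index greater than $(Q/Q_0)^5$, so
$\omega\leq4Q^{-2}$. There are at most $\log_2Q$ such classes, and the total is less
than $1$.

In $G_2(q)$, consider first the subgroups $SL_3^\pm(q){:}2$, of index $q^3(q^3\pm1)/2$.
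If $p=3$, they have no element of order $9$, and so contain no regular unipotent. If
$p\neq3$, they form two classes and $\nu\leq q^2$. Indeed, $c=q^2$ for $p\geq5$, while
for $p=2$ we have $c=2q^2$ and all elements of order $8$ lie in the outer coset. So
these subgroups contribute at most $4q/(q^3-1)<1/6$.

For all other non-parabolic maximal subgroups we use $\nu\leq c$:
$$\begin{array}{l|c|c|c|c}
S&c\leq&\text{classes}\leq&|S:M|\geq&\text{contribution}\leq\\\hline
G_2(q)&q^3/3&8+\log_2q&q^7&1/4\\
{}^2G_2(Q)&3Q&4+\log_3Q&Q^2(Q^2-Q+1)&1/10\\
{}^3D_4(q)&2q^4&8+\log_2q&q^{14}&9/16\\
{}^2F_4(Q)&4Q^2&9+\log_2Q&Q^{15}&1/100
\end{array}$$
In each case $\sum_M\omega(M)<1$.
\end{proof}

\begin{lemma}\label{exlarge}
Theorem {\rm\ref{main}} holds for $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and
$E_8(q)$.
\end{lemma}

\begin{proof}
We use a theorem of Weigel \cite{We}, completed by Guralnick and Malle
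\cite[Proposition 2.11 and Table 6]{GM1}. The group $\GG^\sigma$ has a
self-centralizing maximal torus, of the order $t$ shown below, whose image
$\langle s\rangle$ in $S$ is cyclic and has the maximal overgroups shown. These form
one $S$-class, except in $F_4(q)$ with $q$ even. There they form two $S$-classes, and
for $q=2$ there are two more, of smaller subgroups ${}^2F_4(2)$ and $PSL_4(3).2$. The
last column is from \cite{Lu}, and $\Phi_i$ stands for $\Phi_i(q)$.
$$\begin{array}{l|c|c|c}
S&t&M&d(S)\\\hline
F_4(q)&\Phi_{12}&{}^3D_4(q).3&>q^8;\ \ 833\text{ if }q=2\\
E_6(q)&\Phi_9&PSL_3(q^3).3&q(q^4+1)\Phi_9\\
{}^2E_6(q)&\Phi_{18}&PSU_3(q^3).3&q(q^4+1)\Phi_{18}\\
E_7(q)&\Phi_2\Phi_{18}&\text{of type }{}^2E_6(q).(q+1).2&>q^{17}\\
E_8(q)&\Phi_{30}&\langle s\rangle.30&>q^{29}
\end{array}$$
In every case $|C_S(s)|\leq t<2q^r$ and $c\sqrt t<\frac23d(S)$, and each maximal
overgroup of $s$ has index greater than $q^{6r}/4$.

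We have $|\chi(s)|\leq\sqrt t$ for all $\chi\in\Irr(S)$, and
$\sum_\chi|\chi(C_1)\chi(C_2)|\leq c$. So the number of pairs
$(u,v)\in C_1\times C_2$ with $uv=s$ is
$$\frac{|S|}{c^2}\sum_{\chi\in\Irr(S)}
\frac{\chi(C_1)\chi(C_2)\overline{\chi(s)}}{\chi(1)}
\geq\frac{|S|}{c^2}\Bigl(1-\frac{c\sqrt t}{d(S)}\Bigr)>\frac{|S|}{75q^{2r}},$$
where we used $c\leq5q^r$.

The element $s$ lies in at most $|C_S(s)|\leq t$ members of any $S$-class of maximal
subgroups, and each such member $M$ contains at most $|M|$ of our pairs. Hence at most
$4t\cdot4|S|q^{-6r}<32|S|q^{-5r}$ of the pairs fail to generate $S$. As
$q^{3r}\geq2^{12}>32\cdot75$, some pair generates $S$.
\end{proof}

This completes the proof of Theorem \ref{main}. Table \ref{T3} shows where each group
was treated.

\begin{table}[ht]
\begin{tabular}{|l|l|}\hline
$PSL_2(q)$&Lemma \ref{L2}\\
$PSL_4(2)$, $PSU_3(5)$, $PSU_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$&Lemma \ref{eight}\\
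$Sp_4(q)$, $q\geq4$ even&Lemma \ref{Sp4}\\
other classical groups&Proposition \ref{classical}\\\hline
$G_2(3)$, $G_2(4)$, ${}^2F_4(2)'$&Lemma \ref{eight}\\
other groups of type ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$, ${}^2F_4$&
Lemma \ref{exsmall}\\
$F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$&Lemma \ref{exlarge}\\\hline
\end{tabular}
\medskip
\caption{The cases of Theorem \ref{main}.}\label{T3}
\end{table}

\section{Generation by two random regular unipotents}

We write $X\ll Y$, or $Y\gg X$, if $X\leq KY$ for an absolute constant $K$.

\begin{lemma}\label{index}
Let $S\neq PSL_2(q)$, and let $M$ be a non-parabolic maximal subgroup of $S$ containing
a regular unipotent. Then $|S:M|\gg q^{9r/4}$, unless one of the following holds up to
an automorphism of $S$:
\begin{enumerate}[$(1)$]
\item $S=Sp_n(q)$ with $q$ even, and $M=O_n^\pm(q)$;
\item $S=P\Omega_n^\pm(q)$ with $n\geq8$ even, and $M$ is the stabilizer of a
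non-singular point;
\item $S=PSL_4^\pm(q)$ and $M=N_S(PSp_4(q))$;
\item $S=PSL_3(q)$ with $q=q_0^2$, and $M=N_S(PSL_3^\pm(q_0))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may ignore finitely many groups. For the groups of Lemma \ref{exsmall}, the claim
follows from the indices found in its proof. By \cite{LSa}, proper subgroups of
$F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$ have index at least $q^{15}$,
$q^{16}$, $q^{16}$, $q^{27}$ and $q^{57}$ respectively. So let $S$ be classical, and
suppose that none of (1)--(4) holds.

If $M$ is reducible, it is the stabilizer of a non-degenerate $j$-space with
$j\leq n/2$. By Lemma \ref{facts}(3), $S=P\Omega_n^\pm(q)$ with $n=2r\geq8$. As (2)
does not hold, $j\geq2$. Then $|S:M|\gg q^{j(n-j)}\geq q^{4r-4}\geq q^{3r}$.

Let $M$ be irreducible. The orders in \cite[Chapter 4]{KL}, together with Liebeck's
bound quoted in the proof of Lemma \ref{tau}, give $|S:M|>q^{n^2/5}$ for all
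sufficiently large $n$. For bounded $n$ it is enough to compare exponents of $q$. We
use the same sources for $n\geq13$ and the tables of \cite{BHR} for $n\leq12$. They
show that $|S:M|\gg q^{7r/3}$, the extreme case being $G_2(q)$ in $Sp_6(q)$ or
$\Omega_7(q)$, unless $M$ has type $Sp_2(q)\wr S_2$ or $Sp_2(q^2)$ in $PSp_4(q)$. For
$q$ even these two types fall under (1), by a graph automorphism. For $q$ odd their
unipotent elements have Jordan blocks of size at most $2$, and so are not regular.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{random}}]
By Lemma \ref{L2} we may assume that $S\neq PSL_2(q)$. We claim that
$\omega(M)\ll|S:M|^{-1/9}$ for every maximal subgroup $M$. This is clear if $M$ is
parabolic or contains no regular unipotent. If $|S:M|\gg q^{9r/4}$, then
$\nu(M)^2\leq25q^{2r}\ll|S:M|^{8/9}$, as required.

In the four remaining cases of Lemma \ref{index} we have $|S:M|\gg q^4$, so it suffices
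to show that $\nu(M)\ll q$. In (1) and (2) this is Lemma \ref{forms}. In (3), $c=q^3$,
and $\rho(M)\ll q^{-2}$ because $M$ has $q^8$ unipotent elements. In (4), $c=q^2$, and
$\rho(M)\ll q^{-1}$ because $M$ has $q_0^6$ unipotent elements. The claim follows.

Each $S$-class of maximal subgroups $M$ has $|S:M|$ members. So \eqref{all} gives
$$1-\Pr(C_1,C_2)\ll\zeta_S(10/9),\qquad\text{where}\quad
\zeta_S(z)=\sum_H|S:H|^{-z}$$
and $H$ runs over all maximal subgroups of $S$. Liebeck, Martin and Shalev
\cite[Theorem 1.1]{LMS} proved that $\zeta_S(z)\to0$ as $|S|\to\infty$, for every fixed
$z>1$. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \emph{The maximal subgroups
of the low-dimensional finite classical groups}, Cambridge Univ. Press, 2013.

\bibitem{Car} R.W. Carter, \emph{Finite groups of Lie type: conjugacy classes and
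complex characters}, Wiley, 1985.

\bibitem{At} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson,
\emph{Atlas of finite groups}, Oxford Univ. Press, 1985.

\bibitem{Da} E.C. Dade, Blocks with cyclic defect groups, \emph{Ann. of Math.} 84
(1966), 20--48.

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite
fields, \emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem{Go} D. Gorenstein, \emph{Finite groups}, Harper and Row, 1968.

\bibitem{GT} R. Gow and M.C. Tamburini, Generation of $SL(n,p)$ by two Jordan block
matrices, \emph{Boll. Un. Mat. Ital. A} (7) 6 (1992), 349--357.

\bibitem{GLL} J.A. Green, G.I. Lehrer and G. Lusztig, On the degrees of certain group
characters, \emph{Quart. J. Math. Oxford} 27 (1976), 1--4.

\bibitem{GM1} R. Guralnick and G. Malle, Products of conjugacy classes and fixed point
spaces, \emph{J. Amer. Math. Soc.} 25 (2012), 77--121.

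\bibitem{GM2} R. Guralnick and G. Malle, Simple groups admit Beauville structures,
\emph{J. London Math. Soc.} 85 (2012), 694--721.

\bibitem{GPPS} R. Guralnick, T. Penttila, C.E. Praeger and J. Saxl, Linear groups with
orders having certain large prime divisors, \emph{Proc. London Math. Soc.} 78 (1999),
167--214.

\bibitem{GS} R. Guralnick and J. Saxl, Generation of finite almost simple groups by
conjugates, \emph{J. Algebra} 268 (2003), 519--571.

\bibitem{Ha} J. H\"as\"a, Growth of cross-characteristic representations of finite
quasisimple groups of Lie type, \emph{J. Algebra} 407 (2014), 275--306.

\bibitem{KaL} W.M. Kantor and A. Lubotzky, The probability of generating a finite
classical group, \emph{Geom. Dedicata} 36 (1990), 67--87.

\bibitem{KL} P. Kleidman and M.W. Liebeck, \emph{The subgroup structure of the finite
classical groups}, Cambridge Univ. Press, 1990.

\bibitem{Li} M.W. Liebeck, On the orders of maximal subgroups of the finite classical
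groups, \emph{Proc. London Math. Soc.} 50 (1985), 426--446.

\bibitem{LMS} M.W. Liebeck, B.M.S. Martin and A. Shalev, On conjugacy classes of
maximal subgroups of finite simple groups, and a related zeta function, \emph{Duke
Math. J.} 128 (2005), 541--557.

\bibitem{LSa} M.W. Liebeck and J. Saxl, On the orders of maximal subgroups of the
finite exceptional groups of Lie type, \emph{Proc. London Math. Soc.} 55 (1987),
299--330.

\bibitem{LSe} M.W. Liebeck and G.M. Seitz, \emph{Unipotent and nilpotent classes in
simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.

\bibitem{LSh} M.W. Liebeck and A. Shalev, The probability of generating a finite simple
group, \emph{Geom. Dedicata} 56 (1995), 103--113.

\bibitem{Lu} F. L\"ubeck, Smallest degrees of representations of exceptional groups of
Lie type, \emph{Comm. Algebra} 29 (2001), 2147--2169.

\bibitem{Ma} G. Malle, The maximal subgroups of ${}^2F_4(q^2)$, \emph{J. Algebra} 139
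(1991), 52--69.

\bibitem{MSW} G. Malle, J. Saxl and T. Weigel, Generation of classical groups,
\emph{Geom. Dedicata} 49 (1994), 85--116.

\bibitem{Na} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge Univ.
Press, 1998.

\bibitem{PZ} M.A. Pellegrini and A.E. Zalesski, Minimal generation of finite simple
groups of Lie type by regular unipotent elements, \emph{Eur. J. Math.} 12 (2026),
article 23.

\bibitem{TZ} P.H. Tiep and A.E. Zalesskii, Minimal characters of the finite classical
groups, \emph{Comm. Algebra} 24 (1996), 2093--2167.

\bibitem{We} T.S. Weigel, Generation of exceptional groups of Lie-type, \emph{Geom.
Dedicata} 41 (1992), 63--87.

\end{thebibliography}

\end{document}
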